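# The Response of Consumption to Interest Rates in General Equilibrium: A Global Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that a demand-determined economy with uninsurable risk, a borrowing constraint and aggregate shocks has exactly one equilibrium. Utility is general and no shock needs to be small. The central bank sets the real rate, income is taxed at a fixed positive rate, and each household has a fixed exposure to aggregate income. The equilibrium is recursive in the wealth distribution, and the Keynesian multiplier iteration converges to it geometrically. With CRRA utility, higher rates never raise aggregate consumption on impact if the elasticity of intertemporal substitution is at least 1. If it is below 1, a permanent increase raises consumption once aggregate wealth exceeds an explicit level. When taxes instead keep debt on a given path, I prove for CARA utility that exactly one transition returns to the steady state.

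## 1 Introduction

What happens to aggregate consumption when the interest rate goes up? Since Kahn (1931) and Keynes (1936), the answer has had two steps. Spending first changes at given incomes. It then changes incomes, which changes spending again. In the static Keynesian cross each round is a fraction of the previous one. This single fact shows that an equilibrium exists, that it is unique, and that it moves in the direction of the initial impulse.

Heterogeneous agents New Keynesian (HANK) models have put the second step back at the center of monetary economics (Kaplan, Moll and Violante, 2018), but without these guarantees. Spending now depends on income at every date and in every state, and households move in and out of a borrowing constraint. Uniqueness is usually checked numerically on a linearized model. With aggregate risk, it is usually taken for granted that an equilibrium exists as a function of the wealth distribution.

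Roulleau-Pasdeloup (2026) has made the first step explicit. For a constrained household with constant income, he shows that a permanent increase in the real rate raises consumption above a wealth threshold. This holds with CARA utility, and with CRRA utility when the elasticity of intertemporal substitution (EIS) is below 1. He also treats small income risk. Incomes are held fixed throughout, so his analysis does not say whether an equilibrium response is well defined or what its sign is.

The main contribution of this paper is to establish all three properties of the static cross in a nonlinear economy with borrowing constraints, idiosyncratic risk and aggregate risk. The key is to work with *cumulative* discounted spending. Suppose that a household's cumulative resources rise, at every date and in every state, by an amount between $0$ and $\kappa$. I show that its cumulative spending then also rises by an amount between $0$ and $\kappa$, along every history. With a marginal tax rate $\tau$, aggregate demand is therefore a monotone contraction with modulus $1-\tau$. The equilibrium is unique without any selection criterion (Theorem 1).

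I then sign the equilibrium response to interest rates (Theorem 2). The dividing line at an EIS of 1 survives in general equilibrium, for any amount of income risk.

These results have three substantive restrictions. The real rate may be stochastic but does not react to output, so Taylor rules are not covered. Taxes do not react to debt. Finally, exposure to aggregate income may differ across households but not over time.

The extensions address the last two restrictions. When taxes keep debt on a given path, bounded perfect foresight equilibria are totally ordered. With CARA utility, exactly one of them returns to the steady state, however large the shock (Theorem 3). When exposure varies over time, as it does when earnings equal a random productivity times output, my result is only partial. It gives uniqueness among equilibria with limited consumption dispersion.

**Related literature**—Auclert, Rognlie and Straub (2024) formulate the intertemporal Keynesian cross to first order. The same authors (2023) give a winding number criterion for local determinacy, which is evaluated on model Jacobians. My baseline policy is the limit without fiscal adjustment in Angeletos, Lian and Wolf (2024), whose analysis is also linear.

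Other analytical results remove the wealth distribution from aggregate dynamics. They use zero liquidity or logarithmic scaling (Werning, 2015; Bilbiie, 2025), or CARA utility without a borrowing constraint (Acharya and Dogra, 2020). Acharya and Benhabib (2026) show that countercyclical risk can produce global multiplicity and that active fiscal policy can remove it. To my knowledge, existence and global uniqueness have not been proved for a demand-determined economy with aggregate risk in which borrowing constraints make the wealth distribution a state variable.

Under flexible prices, Miao (2006) and Cao (2020) prove existence with aggregate shocks using enlarged state spaces, and Pröhl (2018) studies existence and uniqueness with monotone operators. Walsh (2026) proves that steady states can be multiple. Ndiaye (2026) shows that Huggett transitions can fail to exist, and obtains uniqueness conditional on a gross substitutes property. In those economies the interest rate clears the market, while here output does.

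The comparison proof uses the lattice method of Topkis (1978), which Dianetti (2022) applies to mean field games with common noise. The step from monotonicity to contraction is Blackwell's (1965). The idea that retiming lump-sum income amounts to moving the borrowing limit appears in Bhandari, Evans, Golosov and Sargent (2017). The second extension adapts the uniqueness argument of Lasry and Lions (2007).

Section 2 proves existence and uniqueness, and Section 3 studies interest rates. Section 4 contains the extensions and Section 5 concludes.

## 2 A unique equilibrium and its properties

### 2.1 Preferences and policy

Time is discrete. Aggregate uncertainty is an event tree in which each node has finitely many successors, all with positive probability. Each household has a state $j_t$ in a finite set. Given the aggregate history, $j_t$ is a Markov chain whose transition into date $t$ may depend on the aggregate node at $t$. I write $\langle x_t\rangle$ for the mean of $x_t$ across households at an aggregate node.

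A household starts with wealth $m=R_{-1}a_{-1}$ and has a permanent exposure $\theta>0$ to output $Y_t$. The distribution of $(m,\theta,j_0)$ is arbitrary, subject to $\langle\theta\rangle=1$ and $M:=\langle m\rangle$ being finite. The household solves

$$
\max\ \mathbb E\sum_{t\ge0}\beta_t\,u(c_t,j_t)\quad\text{s.t.}\quad c_t+a_t=R_{t-1}a_{t-1}+e_t+\theta(1-\tau)Y_t,\quad c_t\ge0,\quad a_t\ge\underline a .
$$

Each $u(\cdot,j)$ is continuous, increasing and strictly concave, and may equal $-\infty$ at zero. The term $e_t$ is the sum of a government transfer and an idiosyncratic income shock with mean zero. Both $e_t$ and $\beta_{t+1}/\beta_t$ are functions of $j_t$ and the aggregate node, and $\beta_0=1$.

Output is determined by demand. The gross real rate $R_t$ and government spending $G_t$ are given functions of the aggregate node. Public debt follows

$$
B_t=R_{t-1}B_{t-1}+G_t+\langle e_t\rangle-\tau Y_t,\qquad R_{-1}B_{-1}=M .
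$$

Let $q_0=1$ and $q_{t+1}=q_t/R_t$.

**Assumption 1.**

1. $0<\tau<1$, $\underline a\le0$, $G_t\ge 0$ and $0<R_t\le\bar R$. The quantities $e_t$, $G_t$ and $\sum_t q_t$ are bounded uniformly over histories.
2. $0<\beta_{t+1}/\beta_t\le\bar\beta<1$, and $\sum_t\bar\beta^{\,t}u(h\bar R^{\,t},j)^+<\infty$ for all $h>0$ and all $j$.
3. $e_t\ge0$, and for some $\underline e>0$ we have $m+e_0-\underline a\ge\underline e$ and $e_t+(R_{t-1}-1)\underline a\ge\underline e$ for $t\ge1$.

The summability condition in part 2 holds for CARA utility and for CRRA utility with $\gamma\ge1$. For $\gamma<1$ it holds if $\bar\beta\bar R^{1-\gamma}<1$. Part 3 says that transfers let a household at the limit consume something even if output is zero.

An *equilibrium* is a real-valued process $Y$ on the aggregate tree, together with optimal plans of finite utility, such that $Y_t=C_t+G_t$ at every node, where $C_t=\langle c_t\rangle$. Equivalently, $A_t:=\langle a_t\rangle$ equals $B_t$.

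### 2.2 The cumulative consumption function

Define discounted spending $k_t=q_tc_t$ and the cumulative quantities

$$
K_t=\sum_{s\le t}k_s,\qquad X_t=\sum_{s\le t}q_sY_s,\qquad W_t=m+\sum_{s\le t}q_se_s-q_t\underline a .
$$

Summing the budget constraints gives

$$
q_t(a_t-\underline a)=H_t-K_t,\qquad H_t:=W_t+\theta(1-\tau)X_t. \tag{1}
$$

The household therefore maximizes $\mathbb E\sum_t v_t(k_t)$ subject to $K_t\le H_t$, where $v_t(k)=\beta_tu(k/q_t,j_t)$. Call this problem $(v,H)$.

I call a problem *regular* if $\mathbb E\sum_tv_t(k_t)^+<\infty$ for every feasible plan and there is a solution with finite value. That solution is unique by strict concavity. Inequalities between processes are meant to hold at every node.

**Proposition 1.** *Let $(v,H)$ and $(\tilde v,\tilde H)$ be regular problems on the same tree, with spending either nonnegative in both or unrestricted in both. Suppose that $\tilde v_t=\rho_tv_t$, where $\rho_t>0$ is nondecreasing along every history. If $\tilde H\le H+\kappa$ for a constant $\kappa\ge0$, then the solutions satisfy $\tilde K\le K+\kappa$.*

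*Proof.* See Appendix A.

Consumption itself has no such property. A household that expects more income in one future state spends part of it today, and consumes less tomorrow if another state occurs. Proposition 1 says that the later cut never exceeds the earlier increase in present value. The factor $\rho$ adds that a more patient household has spent less at every point of every history.

Let $\mathcal X$ be the set of bounded, nonnegative, nondecreasing processes on the aggregate tree, with the supremum norm. For $X\in\mathcal X$, let $K[X]$ be optimal cumulative spending, and define cumulative demand by

$$
\Phi(X)_t=\langle K_t[X]\rangle+\sum_{s\le t}q_sG_s .
$$

**Theorem 1.** *Under Assumption 1 there is exactly one equilibrium. Its cumulative output $X^*$ belongs to $\mathcal X$, and for every $X\in\mathcal X$:*

1. $\|\Phi^n(X)-X^*\|\le(1-\tau)^n\|X-X^*\|$.
2. $\|X-X^*\|\le\|X-\Phi(X)\|/\tau$.
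3. *If $\Phi(X)\le X$, then $X^*\le\Phi(X)$. If $\Phi(X)\ge X$, then $X^*\ge\Phi(X)$.*

*Proof.* See Appendix B.

Uniqueness holds among all equilibria, with no requirement that they stay bounded or near a steady state. The uniqueness proof does not use part 3 of Assumption 1.

The first statement is the multiplier process. Its rate of convergence depends only on $\tau$.

The second statement is an error bound. Since $X_t-\Phi(X)_t=q_t(A_t-B_t)$, a candidate that nearly clears the bond market is near the true equilibrium in this discounted norm. Such an inference can fail in other dynamic economies (Kubler and Schmedders, 2005).

For the third statement, let $X$ be the equilibrium before a shock and $\Phi$ the demand map after it. If the direct effect of the shock lowers cumulative demand everywhere, the indirect effects reinforce it.

### 2.3 A characterization

**Corollary 1.** *Let Assumption 1 hold in each economy considered.*

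1. *The equilibrium does not depend on sunspots that are independent of the fundamentals.*
2. *Suppose that the fundamentals are driven by a finite Markov chain $z_t$. That is, $R_t$, $G_t$, $e_t$ and $\beta_{t+1}/\beta_t$ depend on the aggregate node only through $z_t$, and idiosyncratic transitions depend on it only through $(z_t,z_{t+1})$. Then $Y_t=\mathcal Y(z_t,\Gamma_t)$ for a time-invariant function $\mathcal Y$, where $\Gamma_t$ is the distribution of $(R_{t-1}a_{t-1},\theta,j_t)$.*
3. *Let $(m,e,\underline a)$ change so that $-\kappa^-\le\tilde W-W\le\kappa^+$, where $\kappa^\pm\ge0$ depend only on a household's initial characteristics. Then*

$$
-\langle\kappa^-\rangle/\tau\ \le\ \tilde X^*-X^*\ \le\ \langle\kappa^+\rangle/\tau .
$$

*Proof.* See Appendix B.

The wealth distribution and the current shock are thus a sufficient state. By the third statement, output is Lipschitz in wealth: $|\tilde Y_0-Y_0|\le\langle|\tilde m-m|\rangle/\tau$. A debt-financed transfer at date 0 has a cumulative multiplier between $0$ and $1/\tau$ at every horizon and in every state, whoever receives it. A tighter borrowing limit never raises cumulative output.

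## 3 Aggregate consumption and interest rates

In this section $u(c,j)=c^{1-\gamma}/(1-\gamma)$, or $\ln c$ if $\gamma=1$, so that the EIS is $1/\gamma$.

### 3.1 A benchmark without risk

Let $e=G=\underline a=0$, $\beta_t=\beta^t$, $m\ge0$ and $M>0$. Let $R>1$ be constant with $\beta R^{1-\gamma}<1$, and define

$$
\mu(R)=1-(\beta R^{1-\gamma})^{1/\gamma}.
$$

Appendix C verifies that the following is an equilibrium:

$$
q_tY^0_t=\mu(1-\mu)^t\frac M\tau,\qquad k^0_t=\mu(1-\mu)^t\Big(m+\theta(1-\tau)\frac M\tau\Big). \tag{2}
$$

Initial consumption is $\mu(R)M/\tau$, which is spending out of wealth times the multiplier. It increases with $R$ exactly when $\gamma>1$. Households as a group are creditors of the government, so their income effects do not cancel.

### 3.2 The response with risk and a borrowing constraint

**Theorem 2.** *Consider two economies that satisfy Assumption 1 and differ only in their interest rates, with $\tilde R_t\ge R_t$ at every node.*

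1. *If $\gamma\le1$, then $\tilde X^*\le X^*$, where each process is discounted at its own rates. In particular, $\tilde C_0\le C_0$.*
2. *Let $\gamma>1$, $\beta_t=\beta^t$, $m\ge0$ and $M>0$, and let the rates be constants $\tilde R>R>1$. Put $N=(\sup e+\sup G)R/(R-1)+|\underline a|$. Then*

$$
\frac{\mu(R)M}{\tau}\le Y_0\le\frac{\mu(R)M+N}{\tau},
$$

*and $\tilde C_0>C_0$ whenever*

$$
M>\overline M:=\frac{N}{\mu(\tilde R)-\mu(R)} .
$$

*Proof.* See Appendix C.

The first statement is a general equilibrium counterpart of Lehrer and Light (2018). It covers increases that are temporary, anticipated or state-contingent.

The second carries the crowding in of Roulleau-Pasdeloup (2026) from one household to the whole economy. The level $\overline M$ is sufficient, and I do not claim that it is the smallest one. It does not depend on the persistence of income or on how wealth is distributed.

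## 4 Extensions

### 4.1 Extension #1: Taxes that stabilize debt

Remove aggregate risk and set $\tau=0$. The government now fixes a debt path $B_t>\underline a$. It raises the required taxes

$$
\mathcal T_t=G_t+\langle e_t\rangle+R_{t-1}B_{t-1}-B_t
$$

in proportion to $\theta$. Household income is $e_t+\theta Z_t$, where $Z_t=Y_t-\mathcal T_t$. An equilibrium is a path $Z$ such that $A_t(Z)=B_t$ for all $t$. This is the nonlinear intertemporal Keynesian cross with fixed exposures.

The leakage that produced a contraction is gone, but an ordering remains. Let $L_t=\sum_{s\le t}q_sZ_s$.

**Proposition 2.** *Let utility be differentiable. Let $Z$ and $\tilde Z$ be bounded paths at which household problems are regular and consumption is interior. If $A_t(Z)\le B_t\le A_t(\tilde Z)$ for all $t$ and $L_\infty\le\tilde L_\infty$, then $L_t\le\tilde L_t$ for all $t$.*

*Proof.* See Appendix D.

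Bounded equilibria are therefore totally ordered, and two with the same present value of output coincide. Any indeterminacy is indexed by a single number. With CARA utility, the long-run level of output fixes that number.

**Assumption 2** (in place of Assumption 1).

1. $u(c)=-e^{-\gamma c}/\gamma$ on the real line, $\beta_t=\beta^t$ and $\theta=1$.
2. $e_t=e(j_t)$, where $j_t$ is an irreducible time-homogeneous chain started from its invariant law. Initial wealth is bounded below and has finite variance.
3. $R_t>0$ and $B_t>\underline a$ for all $t$, and $(R_t,B_t,G_t)=(R,B,G)$ from some date $T_0$ on. Moreover $1<R<1/\beta$, and $B$ is mean wealth under an invariant distribution of the household problem at rate $R$ and constant $Z$.

The last condition says that long-run policy is consistent with a steady state. With CARA utility, it does not depend on the level of $Z$.

**Theorem 3.** *Under Assumption 2:*

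1. *For every $Y^*$, there is exactly one equilibrium with $Y_t\to Y^*$.*
2. *In every equilibrium with bounded output, output converges and the wealth distribution converges to the invariant one. Any two such equilibria differ by a constant added to output and to each household's consumption.*
3. *Given $Y^*$, raising debt at finitely many dates weakly raises $\sum_{s\le t}q_sC_s$ for every $t$.*
4. *All consumption is positive if $Y^*$ is large enough.*

*Proof.* See Appendix E.

The usual experiment announces a path of real rates and computes the return to the steady state. Theorem 3 shows that it has exactly one answer, for shocks and income risk of any size.

### 4.2 Extension #2: Time-varying exposure

Return to Section 2, but replace $\theta$ by a function $\theta_t>0$ of $j_t$ and the aggregate node, with $\langle\theta_t\rangle=1$. Cumulative household income is no longer monotone in $X$, so the proof of Theorem 1 does not apply. A different argument gives a conditional result.

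**Proposition 3.** *Let Assumption 1 hold with CRRA utility, $\beta_t=\beta^t$ and $\beta\bar R<1$. There is at most one equilibrium in which, at every aggregate node,*

$$
(1-\tau)^2\,\big\langle c_t^{1+\gamma}\big\rangle\,\big\langle\theta_t^2c_t^{-1-\gamma}\big\rangle<1. \tag{3}
$$

*Proof.* See Appendix F.

The product of the two moments equals 1 with a representative agent. With $\tau=0.3$, condition (3) lets it rise to about 2. The proposition does not exclude other equilibria with greater dispersion.

## 5 Conclusion

Along every history, cumulative spending rises with cumulative resources, and by no more than their largest increase. When exposures are fixed and the central bank sets the real rate, this property is enough to analyze a nonlinear HANK economy globally. With a fixed tax rate it yields existence, uniqueness and a recursive representation under aggregate risk. It also shows that crowding in by higher interest rates survives in general equilibrium. Feedback rules for the interest rate, and unconditional results with time-varying exposure, remain open.

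## Appendix A. Proof of Proposition 1

Set $K_{-1}=\tilde K_{-1}=0$ and define

$$
K^{\wedge}=\min(\tilde K,\,K+\kappa),\qquad K^{\vee}=\max(\tilde K-\kappa,\,K).
$$

Both vanish at date $-1$ because $\kappa\ge0$. They satisfy $K^\wedge\le\tilde H$, $K^\vee\le H$ and $K^\wedge+K^\vee=K+\tilde K$.

The increment of the minimum of two sequences lies between their increments. Hence $k_t^\wedge$ and $k_t^\vee$ lie between $k_t$ and $\tilde k_t$ and have the same sum. So $k^\wedge$ is feasible for $\tilde H$ and $k^\vee$ is feasible for $H$. By concavity,

$$
d_t:=v_t(\tilde k_t)-v_t(k^\wedge_t)\ \le\ f_t:=v_t(k^\vee_t)-v_t(k_t).
$$

Regularity and $\rho_t\ge\rho_0>0$ imply that $v_t(k_t)$ and $v_t(\tilde k_t)$ are absolutely summable in expectation. The same holds for $v_t(k^\vee_t)$, since it is at least their minimum and its positive part is summable. Thus $\mathbb E\sum_t|f_t|<\infty$.

Fix a node at date $t$. Consider the plan that follows $k^\vee$ on the subtree starting at that node and follows $k$ elsewhere. On the subtree, its cumulative spending is

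$$
K_{t-1}+K^\vee_s-K^\vee_{t-1}\le K_s^\vee\le H_s ,
$$

so it is feasible. Optimality of $k$ gives $F_t:=\mathbb E_t\sum_{s\ge t}f_s\le0$.

Let $\rho^n_t=\min(\rho_t,n)$ and $\rho^n_{-1}=0$. By Fubini's theorem,

$$
\mathbb E\sum_t\rho^n_td_t\le\mathbb E\sum_t\rho^n_tf_t=\mathbb E\sum_t(\rho^n_t-\rho^n_{t-1})F_t\le0 .
$$

The negative part of $\rho_td_t$ is at most $|\tilde v_t(\tilde k_t)|+\tilde v_t(k_t^\wedge)^+$, which is summable. Letting $n\to\infty$, monotone convergence of the positive and negative parts gives $\mathbb E\sum_t\rho_td_t\le0$.

Therefore $k^\wedge$ is optimal for $(\tilde v,\tilde H)$. By uniqueness, $\tilde K=K^\wedge\le K+\kappa$. ∎

## Appendix B. Proofs of Theorem 1 and Corollary 1

**Step 1: household problems are regular.** Fix $X\in\mathcal X$ and a household. Its process $H$ is bounded by a constant $h$, so feasible plans satisfy $0\le c_t\le h\bar R^{\,t}$. They form a compact set in the product topology over the countably many nodes.

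By part 2 of Assumption 1, the terms of the objective have a summable upper bound that is uniform over feasible plans. The objective is therefore upper semicontinuous and attains its maximum. The plan $a_t\equiv\underline a$ has $c_t\ge\underline e$, so the maximum is finite. Proposition 1 shows that $K$ is Lipschitz in $(m,\theta)$, and hence measurable.

**Step 2: contraction.** The process $\Phi(X)$ is nonnegative and nondecreasing, and it is bounded because $K\le H$. So $\Phi$ maps the complete metric space $\mathcal X$ into itself.

If $\tilde X\le X+\kappa$ with $\kappa\ge0$, then $\tilde H\le H+\theta(1-\tau)\kappa$ by (1). Apply Proposition 1 to each household and average:

$$
\Phi(\tilde X)\le\Phi(X)+(1-\tau)\kappa .
$$

Thus $\Phi$ is monotone and is a contraction with modulus $1-\tau$. Its unique fixed point $X^*$ is an equilibrium, as one sees by taking first differences.

**Step 3: every equilibrium lies in $\mathcal X$.** In any equilibrium $Y_t=C_t+G_t\ge0$, so $X$ is nonnegative and nondecreasing. Averaging $K_t\le H_t$ and using market clearing gives

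$$
\tau X_t\le\langle W_t\rangle+\sum_{s\le t}q_sG_s ,
$$

and the right side is bounded. Hence $X\in\mathcal X$ and $X=X^*$.

**Step 4: the three statements.** The first follows from the contraction property. The second follows from

$$
\|X-X^*\|\le\|X-\Phi(X)\|+(1-\tau)\|X-X^*\| .
$$

If $\Phi(X)\le X$, then monotonicity makes $\Phi^n(X)$ decrease to $X^*$. The other case is symmetric. This proves Theorem 1.

**Step 5: the corollary.** Enlarge the tree with independent sunspots. Suppose that output ignores them. Averaging a plan over the sunspots then preserves feasibility and does not lower utility, by Jensen's inequality. So the original equilibrium is an equilibrium on the larger tree, and by Theorem 1 it is the only one.

The continuation of an optimal plan from any node is optimal. The continuation of the equilibrium is therefore an equilibrium of the economy that starts at that node. This economy satisfies Assumption 1, and in the Markov case it is determined by $(z_t,\Gamma_t)$. Its unique initial output defines $\mathcal Y$.

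Finally, let $\kappa=\sup(\tilde X^*-X^*)^+$. Proposition 1 gives $\tilde K\le K+\kappa^++\theta(1-\tau)\kappa$. Averaging yields $\kappa\le\langle\kappa^+\rangle+(1-\tau)\kappa$, which is the upper bound. The lower bound is symmetric. ∎

## Appendix C. Proof of Theorem 2

**The case $\gamma\le1$.** If $\gamma<1$, then $v_t(k)=\beta_tq_t^{\gamma-1}k^{1-\gamma}/(1-\gamma)$. Hence $\tilde v_t=\rho_tv_t$, where $\rho_t=(q_t/\tilde q_t)^{1-\gamma}$ is nondecreasing. If $\gamma=1$, both objectives equal $\mathbb E\sum_t\beta_t\ln k_t$ up to a finite constant, and I take $\rho=1$.

Since $\tilde q\le q$, $e\ge0$ and $\underline a\le0$, we have $\tilde W\le W$. Proposition 1 and $G\ge0$ give $\tilde\Phi(X^*)\le\Phi(X^*)=X^*$. The third statement of Theorem 1 yields $\tilde X^*\le X^*$. At date 0, $X_0=C_0+G_0$.

**The benchmark.** Under (2), $H^0_t=m+\theta(1-\tau)X^0_t$, and

$$
H_t^0-K^0_t=m(1-\mu)^{t+1}\ge0,\qquad\langle K_t^0\rangle=X_t^0 .
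$$

Consumption grows by the factor $(\beta R)^{1/\gamma}$, so $\beta^tu'(c_t^0)=q_tu'(c^0_0)$ and utility is finite. For any feasible plan, concavity gives

$$
\sum_t\beta^t\big(u(c_t)-u(c_t^0)\big)\le u'(c_0^0)(K_\infty-K_\infty^0)\le0
$$

along every history, because $K_\infty\le H^0_\infty=K^0_\infty$. So (2) is an equilibrium.

**The case $\gamma>1$.** Utility is negative, so the benchmark problems are regular. We have

$$
H-H^0=(W-m)+\theta(1-\tau)(X^*-X^0),\qquad 0\le W-m\le\frac{R}{R-1}\sup e+|\underline a| .
$$

Let $\kappa_1=\sup(X^0-X^*)^+$ and $\kappa_2=\sup(X^*-X^0)^+$. Apply Proposition 1 in both directions, average, and add government spending. This gives

$$
\kappa_1\le(1-\tau)\kappa_1,\qquad\kappa_2\le N+(1-\tau)\kappa_2 .
$$

Hence $X^0\le X^*\le X^0+N/\tau$, which at date 0 is the stated bound. Combining the lower bound at $\tilde R$ with the upper bound at $R$,

$$
\tau(\tilde C_0-C_0)\ge\big(\mu(\tilde R)-\mu(R)\big)M-N .
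$$

The right side is positive when $M>\overline M$. ∎

## Appendix D. Proof of Proposition 2

Let $D_s=L_s-\tilde L_s$, and suppose that $\kappa=\sup_sD_s>0$. Since $D_\infty\le0$, the supremum is attained. Let $t$ be the first date at which it is.

Put $\delta_s=K_s-\tilde K_s$. Proposition 1 gives $\delta_s\le\theta\kappa$ at every node, and the budget constraints give

$$
q_s(\tilde a_s-a_s)=\delta_s-\theta D_s. \tag{4}
$$

At date $t$, (4) implies $\tilde a_t\le a_t$. Since $A_t(\tilde Z)\ge A_t(Z)$, equality holds almost surely. Also $A_t(\tilde Z)\ge B_t>\underline a$. So some household has a node at date $s=t$ where

$$
\delta_s=\theta\kappa\quad\text{and}\quad\tilde a_s>\underline a. \tag{5}
$$

Consider any node with $s\le t$ that satisfies (5). At each successor $\delta_{s+1}\le\delta_s$, so $c_{s+1}\le\tilde c_{s+1}$. The Euler equation holds with equality for the second plan and as an inequality for the first. Suppressing $j$,

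$$
\beta_su'(\tilde c_s)=R_s\mathbb E_s\beta_{s+1}u'(\tilde c_{s+1})\le R_s\mathbb E_s\beta_{s+1}u'(c_{s+1})\le\beta_su'(c_s).
$$

Thus $c_s\le\tilde c_s$, which forces $\delta_{s-1}=\theta\kappa$. If $s\ge1$, then $D_{s-1}<\kappa$, and (4) gives $\tilde a_{s-1}>a_{s-1}\ge\underline a$. So (5) also holds at the predecessor.

Induction leads to $\delta_{-1}=\theta\kappa>0$, whereas $\delta_{-1}=0$. ∎

## Appendix E. Proof of Theorem 3

Subtract $\underline a$ from assets, debt and $m$, and add $(R_{t-1}-1)\underline a$ to $Z_t$ for $t\ge1$. I may then take $\underline a=0$ and $B_t>0$. Let $r=R-1$. In this appendix, $\mathbb E$ also averages over households.

For bounded $Z$ and any initial wealth, the household problem is regular. Utility is negative, and holding no assets gives a finite value. The plans that do at least as well are bounded at each node, so they form a compact set on which the objective is upper semicontinuous.

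### E.1 Saving rules

Let $s_t(x)$ be optimal end-of-period assets when $R_{t-1}a_{t-1}+e(j_t)=x$, suppressing $j_t$.

Since $u(c)=e^{-\gamma Z_t}u(c-Z_t)$, the household saves as if $Z$ were zero and its discount weights were $\beta^te^{-\gamma Z_t}$. So $s_t$ depends on $Z$ only through the increments $g_n=Z_{n+1}-Z_n$, $n\ge t$. In particular, adding a constant to $Z$ leaves assets unchanged. I use four facts.

**(F1)** *Both $s_t(x)$ and $x-s_t(x)$ are nondecreasing in $x$, and $s_t$ is nonincreasing in the sequence $g$.*

Each claim is a case of Proposition 1. The last one uses the discount weights above.

**(F2)** *Raising $g_t$ by $h$ changes $s_t$ in the same way as lowering $x$ by $h$.*

The two changes differ by a constant added to income at all dates from $t$ on.

**(F3)** *For $h\ge0$, $s_t(x-h)\le\big(s_t(x)-h/(1+R_t)\big)^+$. Also, $s_t(x)\to\infty$ as $x\to\infty$.*

Suppose that $s_t(x-h)>0$, and let $\Delta=s_t(x)-s_t(x-h)$. By (F1), next period's consumption differs between the two households by at most $R_t\Delta$. Both Euler equations hold with equality, so with CARA utility the same bound holds for current consumption. This reads $h-\Delta\le R_t\Delta$, which is the first claim. The Euler inequality rules out $s_t(x)=0$ for large $x$, and the first claim then gives the second.

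Let $\sigma(a,j)$ be optimal saving from inherited assets $a$ when $Z=0$ and the rate is always $R$. A *$\sigma$-path* satisfies $a_t=\sigma(a_{t-1},j_t)$.

**(F4)** *$\sigma(a,j)-a$ is nonincreasing in $a$.*

If $(c_t,a_t)$ is optimal from $a$ with limit $0$, then $(c_t+rb,\,a_t+b)$ is optimal from $a+b$ with limit $b$. For $b>0$, relaxing this limit to $0$ lowers assets by Proposition 1. Hence $\sigma(a+b,j)\le\sigma(a,j)+b$.

### E.2 Return to the constraint

Give each household a twin with the same income history, whose assets $a^*_t$ form a stationary $\sigma$-path with mean $B$.

**(F5)** *The variable $a_t^*$ has finite variance. Let two $\sigma$-paths with the same shocks start from $\alpha\ge\tilde\alpha\ge0$. Their gap is nonnegative and nonincreasing. Its expected sum over time is at most $\Lambda(1+\alpha)(\alpha-\tilde\alpha)$, for a constant $\Lambda$.*

*Step 1: every $\sigma$-path from nonnegative assets reaches zero with positive probability.* Consumption along such a path is bounded below, by (F1). If the path almost surely never reached zero, then $u'(c_t)=(\beta R)^n\mathbb E_tu'(c_{t+n})\to0$, which is impossible.

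*Step 2: the drift is negative at high wealth.* Let $\pi$ be the invariant law of $j_t$. By (F4), the limit $h_\infty(j)=\lim_{a\to\infty}(\sigma(a,j)-a)$ exists in $[-\infty,\infty)$.

The increment $a_t^*-a_{t-1}^*$ has mean zero and is at least $h_\infty(j_t)$. If $\sum_j\pi_jh_\infty(j)\ge0$, it would equal $h_\infty(j_t)$ almost surely. By (F4), $a_t^*+1$ would then be a $\sigma$-path, contradicting Step 1. So for some $\bar a>0$, the function $h(j)=\sigma(\bar a,j)-\bar a$ has $\pi$-mean $-\eta<0$.

*Step 3: moments.* By irreducibility, there is $\psi\ge0$ such that

$$
\psi(j)=\mathbb E[h(j_t)+\eta+\psi(j_t)\mid j_{t-1}=j].
$$

Put $V_t=a_t+\psi(j_t)$. If $a_{t-1}\ge\bar a$, then $V_t-V_{t-1}$ is at most a bounded variable with conditional mean $-\eta$. Otherwise $V_t$ is at most a constant $\bar V$. For small $\lambda>0$ there is therefore $\chi<1$ such that

$$
\mathbb E_{t-1}e^{\lambda V_t}\le\chi e^{\lambda V_{t-1}}+e^{\lambda\bar V}.
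$$

Along the stationary path, iteration and Jensen's inequality give

$$
\mathbb E\min(e^{\lambda V_0},n)\le\mathbb E\min\Big(\chi^te^{\lambda V_0}+\frac{e^{\lambda\bar V}}{1-\chi},\,n\Big).
$$

Letting $t\to\infty$ and then $n\to\infty$ shows that $a^*_t$ has an exponential moment.

*Step 4: hitting times.* By Step 1 and monotonicity, there are $n_0$ and $p_0>0$ such that a path below $\bar a$ reaches zero within $n_0$ periods with probability at least $p_0$. The expected number of dates spent below $\bar a$ before reaching zero is then at most $n_0/p_0$.

Let $\nu$ be the time needed to reach zero from $\alpha$. Summing the drift of $V\ge0$ up to $\min(\nu,n)$ and letting $n\to\infty$ gives

$$
\eta\,\mathbb E\nu\le\alpha+\max\psi+(\bar V+\eta)n_0/p_0 .
$$

The gap is nonnegative by (F1), is nonincreasing by (F4), and vanishes once the upper path reaches zero. This proves (F5).

### E.3 Paths with too little and too much saving

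Let $\hat a_t$ and $\hat x_t$ be assets and cash on hand when $Z$ is constant, starting from the actual initial wealth. Let $\hat s_t$ be the corresponding saving rule. These variables are square integrable by (F1), and $\hat a$ follows $\sigma$ from date $T=T_0+1$ on. Fix $\varepsilon>0$ such that $p=\mathbb P(a^*_t\ge\varepsilon)>0$.

*Too little saving.* Put $f_t=\mathbb E(\hat a_t-a_t^*)^+$ and $d=(\hat a_{T-1}-a^*_{T-1})^+$. By (F5),

$$
\sum_{t\ge T}f_t\le\Lambda\,\mathbb E\big[(1+a^*_{T-1}+d)\,d\big]<\infty. \tag{6}
$$

Let $g_t\ge0$ be the least number such that $\mathbb E\big(\hat a_t-g_t/(1+R_t)\big)^+\le B_t$. It exists because $B_t>0$. If $t\ge T$ and $f_t\le p\varepsilon$, then

$$
\mathbb E(\hat a_t-f_t/p)^+\le\mathbb E(a^*_t-f_t/p)^++f_t\le B,\qquad\text{so}\qquad g_t\le(1+R)f_t/p. \tag{7}
$$

Hence $\sum_tg_t<\infty$. Let $Z^-$ be a path with increments $g_t$. It is bounded. By (F1)–(F3) and induction, assets under $Z^-$ satisfy

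$$
a_t\le\hat s_t(\hat x_t-g_t)\le\big(\hat a_t-g_t/(1+R_t)\big)^+ .
$$

Therefore $A_t(Z^-)\le B_t$ for all $t$.

*Too much saving.* Under a bounded path with increments $-g_t'\le0$, the same facts give

$$
a_t\ge\hat s_t(\hat x_t+g'_t)\ge\hat a_t+\mathbf 1\{\hat a_t>0\}\,g_t'/(1+R_t).
$$

By (F5), $f'_t=\mathbb E(a_t^*-\hat a_t)^+$ is summable, so $\mathbb P(\hat a_t>0)\ge p/2$ for all large $t$. At those dates take $g_t'=2(1+R)f'_t/p$. At the finitely many remaining dates, use (F3) to choose $g'_t$ with $\mathbb E\hat s_t(\hat x_t+g_t')\ge B_t$. This gives a bounded path $Z^+$ with $A_t(Z^+)\ge B_t$ for all $t$.

### E.4 Existence, and uniqueness up to a constant

Add constants so that $Z^-$ and $Z^+$ both have present value zero. Proposition 2 gives $L^-\le L^+$. Every sequence $L$ between them satisfies $L_t=O(q_t)$, and so comes from a bounded $Z$. On this complete lattice, define

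$$
\Psi(L)_t=L_t-q_t\big(A_t(Z)-B_t\big)=\mathbb EK_t-\mathbb EW_t+q_tB_t .
$$

The map $\Psi$ is monotone by Proposition 1, and it satisfies $\Psi(L^-)\ge L^-$ and $\Psi(L^+)\le L^+$. By Tarski's fixed point theorem it has a fixed point, which is a bounded equilibrium.

Adding a constant to an equilibrium gives another one. Given two bounded equilibria, shift one so that their present values agree. They then coincide, by Proposition 2 applied in both directions.

### E.5 Convergence

Let $Z$ be a bounded equilibrium. For $t\ge T_0$, put

$$
\ell_t=\sum_{n\ge1}R^{-n}Z_{t+n},\qquad w_t=a_t+\ell_t .
$$

From date $T$ on, the constraints read $w_t=Rw_{t-1}+e(j_t)-c_t$ and $w_t\ge\ell_t$. If the limit $\ell_t$ were replaced by a constant $b$, the solution would be $b$ plus a $\sigma$-path. By Proposition 1, tighter limits raise $w$ along every history.

Taking $b=\sup\ell$ and using (F5) gives

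$$
(a_t-a_t^*)^+\le\sup\ell-\inf\ell+(a_{T-1}-a^*_{T-1})^+. \tag{8}
$$

The right side is square integrable and does not depend on $t$.

Now take $b<\underline\ell:=\liminf\ell_t$, and start from a date beyond which $\ell_t\ge b$. Then $w_t$ is at least $b$ plus a $\sigma$-path started from zero. By (F5),

$$
\mathbb E(a_t^*-a_t)^+\le\ell_t-b+o(1).
$$

Choose dates $t_n\to\infty$ with $\ell_{t_n}\to\underline\ell$. Since $b<\underline\ell$ is arbitrary and $\mathbb Ea_t=\mathbb Ea_t^*$, it follows that

$$
\mathbb E|a_{t_n}-a^*_{t_n}|\to0. \tag{9}
$$

By (8) and dominated convergence, $(a_{t_n}-a_{t_n}^*)^+\to0$ in mean square.

Restart the economy at date $t_n+1$, and construct $Z^-$ for it as in E.3, with $T=t_n+1$. By (6), (7) and the Cauchy–Schwarz inequality, $Z^-$ is nondecreasing with total increase $\epsilon_n\to0$.

Shift $Z^-$ so that it has the same present value as the continuation of $Z$. Proposition 2 says that its partial discounted sums are at most those of $Z$. Its tail values $\ell^-_t$ are therefore at least those of $Z$:

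$$
\ell_t\le\ell^-_t\le\ell_{t_n}+\epsilon_n/r\qquad\text{for all }t\ge t_n .
$$

Letting $n\to\infty$ gives $\limsup\ell_t\le\underline\ell$. So $\ell_t$ converges, and so does $Z_t=R\ell_{t-1}-\ell_t$. Taxes are eventually constant, so output converges. Moreover, (9) now holds along the whole sequence. Together with E.4, this proves statements 1 and 2.

### E.6 Debt and positivity

Let $\tilde B\ge B$, with equality at all but finitely many dates. Let $Z$ and $\tilde Z$ be the two equilibria with the same limit. Define $Z^\circ$ by

$$
L^\circ_t=L_t+q_t(\tilde B_t-B_t)\ge L_t .
$$

By Proposition 1, cumulative spending is at least as high under $Z^\circ$ as under $Z$. Hence $A_t(Z^\circ)\le\tilde B_t$.

Choose $b$ so that $\tilde Z+b$ and $Z^\circ$ have the same present value. Proposition 2 gives $L_t^\circ\le\tilde L_t+b\sum_{s\le t}q_s$. The tail values of $\tilde Z+b$ are then at most those of $Z^\circ$. Since $\tilde Z$ and $Z^\circ$ have the same limit, $b\le0$. Thus $L\le L^\circ\le\tilde L$, and Proposition 1 gives statement 3.

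Finally, the comparison with the limit $\sup\ell$, started at any $t\ge T$, gives $a_t\le\sigma(a_{t-1},j_t)+\sup\ell-\inf\ell$. With (F1), this bounds consumption below uniformly for $t\ge T$. At the finitely many earlier dates, (F1) and the lower bound on $m$ do the same. Raising $Y^*$ adds a constant to all consumption, which proves statement 4. ∎

## Appendix F. Proof of Proposition 3

**Step 1: bounds.** Since $\langle\theta_t\rangle=1$, Step 3 of Appendix B still shows that $X$ is bounded in any equilibrium. Hence $\langle c_t\rangle$, $Y_t$ and $\langle|a_t|\rangle$ are all $O(\bar R^{\,t})$.

A household with constant income $\underline e$, no wealth and no credit optimally consumes $\underline e$. This follows from concavity and summation by parts, because $\beta^t/q_t$ is nonincreasing. From any node, an actual household has cumulative resources at least as large. Proposition 1 then gives $c_t\ge\underline e$, so marginal utility is bounded.

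**Step 2: an inequality between two equilibria.** Let $\Delta$ denote the difference between two equilibria that satisfy (3). Write $\Delta u'(c_t)=-\omega_t\Delta c_t$, where

$$
\omega_t=\gamma\int_0^1(c_t+\lambda\Delta c_t)^{-1-\gamma}\,d\lambda>0 .
$$

The multiplier $\zeta_t=u'(c_t)-\beta R_t\mathbb E_tu'(c_{t+1})$ is nonnegative and vanishes when $a_t>\underline a$. Therefore $\Delta\zeta_t\,\Delta a_t\le0$. The budget constraints give

$$
\mathbb E\sum_{t\le T}\beta^t\big\langle\omega_t\Delta c_t\big(\Delta c_t-(1-\tau)\theta_t\Delta Y_t\big)\big\rangle=\mathbb E\sum_{t<T}\beta^t\langle\Delta\zeta_t\Delta a_t\rangle+\beta^T\mathbb E\langle\Delta u'(c_T)\Delta a_T\rangle. \tag{10}
$$

By Step 1 and $\beta\bar R<1$, the last term tends to zero and the left side converges absolutely. Its limit is therefore at most zero.

**Step 3: each term on the left is nonnegative.** Fix an aggregate node and put $p=1+\gamma$. For some $Q<(1-\tau)^{-2}$, both consumption profiles satisfy

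$$
\langle c^p\rangle^{1/p}\le Q^{1/p}\langle\theta^2c^{-p}\rangle^{-1/p}.
$$

The left side is convex in $c$ and the right side is concave. So every convex combination of the two profiles satisfies the same inequality.

Thus each integrand $\omega^\lambda=\gamma(c+\lambda\Delta c)^{-p}$ satisfies $\langle\theta^2\omega^\lambda\rangle\le Q/\langle1/\omega^\lambda\rangle$. The harmonic mean is concave, so integrating over $\lambda$ gives $\langle\theta^2\omega\rangle\langle1/\omega\rangle\le Q$.

Market clearing gives $\Delta Y=\langle\Delta c\rangle$. Two applications of the Cauchy–Schwarz inequality yield

$$
|\Delta Y|\,\big|\langle\omega\theta\Delta c\rangle\big|\le\sqrt{\langle1/\omega\rangle\langle\theta^2\omega\rangle}\;\big\langle\omega(\Delta c)^2\big\rangle\le\sqrt Q\,\big\langle\omega(\Delta c)^2\big\rangle .
$$

The term of (10) at this node is therefore at least $\big(1-(1-\tau)\sqrt Q\big)\langle\omega(\Delta c)^2\rangle$, and this coefficient is positive. By Step 2, all these terms vanish. Hence $\Delta c=0$ almost surely and $\Delta Y=0$ at every node. ∎
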